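# The privacy of shuffled DP-SGD

Claude

*Autonomous unpublished manuscript*

**Abstract.** DP-SGD is usually run on shuffled batches, but its privacy is usually computed for Poisson sampling. Chua et al. (2024) gave a lower bound on the privacy loss under shuffling and conjectured that it is exact. We show that the conjecture is false whenever there are at least two steps, and that it is true asymptotically. With noise multiplier $\sigma$, running $m$ epochs of $T\to\infty$ steps gives the Gaussian-DP parameter
$$(1+o(1))\sqrt{\tfrac mT\big(e^{4/\sigma^2}-2e^{2/\sigma^2}+e^{1/\sigma^2}\big)}.$$
We also give an explicit upper bound for every $T$ that holds for adaptive queries in any dimension. The same approach proves the "stronger clone" conjecture of Feldman, McMillan and Talwar.

## 1. The problem and previous results

Write $x^+=\max(x,0)$ and $x^-=(-x)^+$. For a signed measure $D$, let $D^\pm$ be its Jordan parts and $\|D^\pm\|$ their masses. The hockey-stick divergence $H_\gamma(P\|Q)=\|(P-\gamma Q)^+\|$ satisfies
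$$H_\gamma(Q\|P)=1-\gamma+\gamma H_{1/\gamma}(P\|Q).\tag{1}$$
The *curve* of the pair $(P,Q)$ is $\max\{H_{e^\varepsilon}(P\|Q),H_{e^\varepsilon}(Q\|P)\}$, for $\varepsilon\ge0$. One pair *dominates* another if its $H_\gamma$ is at least as large for every $\gamma>0$.

**The mechanism** [C24]. A dataset of $bT$ records is split uniformly at random into $T\ge2$ batches of size $b$. Step $t$ releases
$$y_t=\sum_{x\in\text{batch }t}q_t(x)+\mathcal N(0,\sigma^2I_d).$$
The query $q_t$, which is the clipped gradient, takes values in the unit ball and may depend on $y_1,\dots,y_{t-1}$. Neighbouring datasets differ by replacing one *target* record with a null record on which all queries vanish. Let $\delta_S(\varepsilon)$ be the supremum of the curve over neighbouring datasets and query strategies. All our results hold for every $b,d\ge1$.

**Lower bounds.** Put $N_a=\mathcal N(a,\sigma^2)$ and
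$$\langle D;R\rangle=\frac1T\sum_{t=1}^TR^{\otimes(t-1)}\otimes D\otimes R^{\otimes(T-t)}.$$
Give the target the value $1$.

- If all other records have value $-1$, we get the pair $(\langle N_1;N_{-1}\rangle,\langle N_0;N_{-1}\rangle)$. Call its curve $\delta_C$.
- If they have value $0$, we get $(\langle N_1;N_0\rangle,\langle N_0;N_0\rangle)$. Its curve $\delta_B$ is that of balls-and-bins sampling [C25, FS25].

Thus $\delta_S\ge\max(\delta_C,\delta_B)$. Chua et al. used $\delta_C$ to show that Poisson accounting can badly understate the privacy loss. They conjectured that the first pair dominates the mechanism for all adaptive queries [C24, Conjecture 3.2]. Further lower bounds appear in [ED26].

**Upper bounds.** To my knowledge, the available upper bounds are the following.

- Shuffling is no worse than deterministic batching [C24, Theorem 4.1]. This gives no amplification.
- Generic amplification [FMT21] treats a step as an $(\varepsilon_0,\delta_0)$-randomiser and pays an additive term of order $T\delta_0$. For fixed $\sigma$, this loses a factor $e^{\Omega(\sqrt{\log T})}$ in $\varepsilon$.
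- The privacy blanket [BBGN19] applies to a fixed randomiser. Its mass tends to zero for Gaussians on the unit ball as $d\to\infty$. Takagi and Liew [TL26] found the asymptotics of the blanket bound, but their upper and lower constants differ for Gaussians even in one dimension.

Sharp results are known for balls-and-bins sampling [C25, FS25, DE26], but the reduction behind them fails for shuffling [DE26]. Shvets [S26] obtains asymptotics for specified dataset compositions, which are not worst-case guarantees.

## 2. New results

For an integrable random variable $G$ with i.i.d. copies $G_t$, define
$$J(G)=\tfrac1T\,\mathbb E(G_1+\dots+G_T)^+.$$
The *score* of $D$ against $R$ is $\frac{dD}{dR}(y)$ with $y\sim R$. If $G$ is this score, then, as in [BBGN19],
$$\|\langle D;R\rangle^+\|=J(G),\tag{2}$$
because $\langle D;R\rangle$ has density $\frac1T\sum_t\frac{dD}{dR}(y_t)$ against $R^{\otimes T}$.

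For $a,c>0$, the density of $aN_1-cN_0$ is positive exactly to the right of $y_0=\frac12+\sigma^2\ln(c/a)$. Let $R^*$ equal $N_{-1}$ on $(y_0,\infty)$ and $N_1$ on $(-\infty,y_0]$, with its remaining mass on an extra point. Let $G_{a,c}$ be the score of $aN_1-cN_0$ against $R^*$.

**Theorem 1 (all parameters).** Let $\sigma>0$ and $\varepsilon,\eta\ge0$.

(a) We have
$$\delta_S(\varepsilon)\le\max\{J(G_{1,e^\varepsilon}),\,J(-G_{e^\varepsilon,1})\}.$$
Also, $(\langle N_1;R^\circ\rangle,\langle N_0;R^\circ\rangle)$ dominates the mechanism, where $R^\circ$ is $\min(N_1,N_{-1})$ completed by an extra point.

(b) With $\eta'=\eta+\min(\eta,\eta^2)$,
$$\delta_S(\varepsilon+\eta')\le e^{\eta'}\delta_C(\varepsilon)+e^{\max(\varepsilon,\eta)}\delta_B(\eta).$$
In particular, $\delta_S(3\varepsilon)\le2e^{2\varepsilon}\max\{\delta_C(\varepsilon),\delta_B(\varepsilon)\}$.

Part (a) reduces privacy accounting to one-dimensional convolutions. Part (b) says that the worst case exceeds the conjectured privacy loss by at most about one balls-and-bins loss.

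**Theorem 2 (the conjecture is false).** For all $T\ge2$, $\sigma>0$ and $\varepsilon\ge0$, we have $\delta_S(\varepsilon)>\delta_C(\varepsilon)$.

Let $Z$ be standard normal and put $\psi(r)=\mathbb E(Z-r)^+$. Let $\Gamma_\mu$ be the curve of $(\mathcal N(\mu,1),\mathcal N(0,1))$. Set
$$v=e^{4/\sigma^2}-2e^{2/\sigma^2}+e^{1/\sigma^2}.$$

**Theorem 3 (the conjecture is asymptotically true).** Fix $\sigma,C,K>0$ and $\zeta\in(0,1)$.

(a) Uniformly for $0\le\varepsilon\le C\sqrt{\log T/T}$, both $\delta_S(\varepsilon)$ and $\delta_C(\varepsilon)$ equal
$$(1+o(1))\sqrt{v/T}\;\psi\big(\varepsilon\sqrt{T/v}\big)\qquad(T\to\infty).\tag{3}$$

(b) Let $\delta_S^{(m)}$ be the worst-case curve for $m$ adaptive epochs, each freshly shuffled. Put $\mu=\sqrt{vm/T}$. For all sufficiently large $T$, all $m\le T^K$ and all $\varepsilon\ge0$,
$$\Gamma_{(1-\zeta)\mu}(\varepsilon)-T^{-K}\le\delta_S^{(m)}(\varepsilon)\le\Gamma_{(1+\zeta)\mu}(\varepsilon)+T^{-K}.$$

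For Poisson sampling, the constant corresponding to $v$ is $e^{1/\sigma^2}-1$ [BDLS20]. At $\sigma=1$, shuffling therefore multiplies the limiting parameter $\mu$ by about $5$.

The last result concerns pure local privacy. Put $\lambda=e^{\varepsilon_0}>1$. Draw $L\sim\mathrm{Bin}(T-1,\frac2{\lambda+1})$ and $A\sim\mathrm{Bin}(L,\frac12)$, and independently draw $\Delta\sim\mathrm{Bern}(\frac\lambda{\lambda+1})$.

**Theorem 4 (stronger clone conjecture).** Apply adaptively chosen $\varepsilon_0$-DP local randomisers to $T$ records in uniformly random order. For any two datasets differing in one record, the two output laws arise by a common post-processing of
$$(A+\Delta,\;L-A+1-\Delta)\quad\text{and}\quad(A+1-\Delta,\;L-A+\Delta).$$

This was announced as Theorem 3.1 of [FMT23]. The erratum to that paper restricts it to a special class of randomisers and leaves the general case as a conjecture. The general bound of [FMT21] has clone probability $1/\lambda$ in place of $2/(\lambda+1)$.

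**Method.** Our approach has parallels with two ideas from Canonne and Lyu's work on uniformity testing [CL21].

1. They obtain a shuffle protocol from a *low-privacy* local randomiser and an amplification theorem that is sharp in that regime.
2. They use Poissonisation and thinning to make the shuffled counts independent with an explicit law, so that only one-dimensional calculations remain.

A step of DP-SGD is also a low-privacy local randomiser, and we prove a sharp amplification theorem for it. Poissonising the records would change the mechanism, whereas we put the extra randomness in the analysis. Each output receives a random *mark*, chosen so that the marks are i.i.d. whatever the records, the permutation and the queries. A new swap identity (Lemma 5) then bounds the privacy loss by the sum of the marks.

## 3. A comparison theorem for adaptive shuffling

Outputs lie in standard Borel spaces. At step $t$, given the earlier outputs, the target produces an output with law $P_t$ or $Q_t$, according to the dataset. Record $i\in[T-1]$ produces an output with law $R^i_t$. We suppress the dependence on the history.

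For a sequence $D=(D_t)$ of signed kernels of bounded total variation, define
$$M(D)=\frac1T\sum_{j=1}^T\ \mathbb E_\pi\ D_j(dy_j)\prod_{t\ne j}R_t^{\pi(t)}(dy_t).$$
Here $\pi:[T]\setminus\{j\}\to[T-1]$ is a uniform bijection, and kernels are composed in time order. The two transcript laws are $M(P)$ and $M(Q)$. Since $M$ is linear,
$$H_\gamma(M(P)\|M(Q))=\|M(P-\gamma Q)^+\|.$$

### The swap identity

A *marking* extends each $R^i_t(dy)$ to a probability kernel $\widetilde R^i_t(dy,dg)$, with $g\in\mathbb R$, such that
$$\int_g g^\pm\,\widetilde R^i_t(dy,dg)=D^\pm_t(dy).\tag{4}$$
The marked kernels depend on earlier outputs but not on earlier marks. When $D_t\ll R_t^i$, one example is $g=\frac{dD_t}{dR^i_t}(y)$.

For $j\ne k$, let $\mathbb E_{jk}=\mathbb E_{kj}$ denote expectation in the following experiment. Choose a uniform surjection $\ell:[T]\to[T-1]$ with $\ell(j)=\ell(k)$, and use $\widetilde R_t^{\ell(t)}$ at step $t$. The target is absent, and one record is used twice. Put
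$$U=\sum_tg_t^+,\qquad V=\sum_tg_t^-,\qquad S=U-V,\qquad\theta^\pm_{jk}=\frac{g_k^\pm}{\sum_{t\ne j}g_t^\pm}.$$
If the denominator vanishes, set $\theta_{jk}^\pm=1/(T-1)$. Then $\theta^\pm_{jk}$ does not depend on $g_j$, and $\sum_{k\ne j}\theta_{jk}^\pm=1$.

Let $\Lambda_j^\pm$ be the measure on $(y,g_{-j})$ obtained by using $D_j^\pm$ at step $j$ and $\widetilde R_t^{\pi(t)}$ at the other steps, averaged over $\pi$.

**Lemma 5.** For every measurable $F(y,g_{-j})\ge0$,
$$\int F\,d\Lambda_j^\pm=\sum_{k\ne j}\mathbb E_{jk}\big[g_j^\pm\,\theta^\mp_{jk}F\big].\tag{5}$$
Moreover, there is a probability vector $(p_{jk})_{j\ne k}$, depending only on the marks, such that
$$\|M(D)^+\|\le\frac1T\sum_{j\ne k}\mathbb E_{jk}[p_{jk}S^+]=\frac1T\sum_{j\ne k}\mathbb E_{jk}\Big[g_j^+\theta^-_{jk}\frac{S^+}U\Big].\tag{6}$$
The sums in (6) are over ordered pairs, and $0/0=0$.

*Proof.* Fix $j$. A surjection with $\ell(j)=\ell(k)$ is a bijection $\pi$ extended by $\ell(j)=\pi(k)$. Fix $\pi$ and integrate out $g_j$. By (4), step $j$ becomes $D_j^\pm$, whatever $k$ is. Summing the weights $\theta_{jk}^\mp$ over $k$ and averaging over $\pi$ proves (5).

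The $y$-marginal of $\frac1T\sum_j(\Lambda_j^+-\Lambda_j^-)$ is $M(D)$. Apply (5) to a function $f(y)\in[0,1]$, and exchange the names $j,k$ in the negative term. This gives
$$\int f\,dM(D)=\frac1T\sum_{j\ne k}\mathbb E_{jk}\big[f\cdot(g_j^+\theta^-_{jk}-g_k^-\theta^+_{kj})\big].$$
We claim that the expression in parentheses equals $Sp_{jk}$.

- Suppose $U,V>0$. If $g_j>0$, the denominator of $\theta^-_{jk}$ is $V$. If $g_k<0$, the denominator of $\theta^+_{kj}$ is $U$. So the expression is $g_j^+g_k^-(1/V-1/U)$. Take $p_{jk}=g_j^+g_k^-/(UV)$.
- If $V=0<U$, take $p_{jk}=g_j^+/((T-1)U)$.
- If $U=0<V$, take $p_{jk}=g_k^-/((T-1)V)$.
- If $U=V=0$, take $p$ uniform.

In each case $\sum_{j\ne k}p_{jk}=1$. Since $fS\le S^+$, the inequality in (6) follows. The equality holds because $p_{jk}=g_j^+\theta^-_{jk}/U$ whenever $U>0$. ∎

### Making the marks i.i.d.

Write $W\preceq W'$ for the convex order: $\mathbb E\phi(W)\le\mathbb E\phi(W')$ for all convex $\phi$. We use the following standard facts.

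**(C1)** $W\preceq W'$ if and only if the means agree and $\mathbb E(\pm W-u)^+\le\mathbb E(\pm W'-u)^+$ for both signs and all $u\ge0$.

**(C2)** If each $g_t$, conditionally on the past, satisfies $g_t\preceq G$, then $\frac1T\mathbb E(\sum_tg_t)^+\le J(G)$. To see this, replace the variables by independent copies of $G$, from last to first.

**(C3)** If $W\preceq W'$, there is a coupling with $\mathbb E[W'\mid W]=W$ (Strassen). If the laws depend measurably on a parameter, the coupling can be chosen measurably [LV17, Theorem 1.3].

**Theorem 6 (comparison).** Let $G^*$ be integrable. Suppose that, for all $t$, $i$ and histories, $D_t\ll R_t^i$ and the score $G$ of $D_t$ against $R^i_t$ satisfies
$$G\preceq G^*,\qquad\mathbb EG^+=\mathbb E(G^*)^+.$$
Then $\|M(D)^+\|\le J(G^*)$ and $\|M(D)^-\|\le J(-G^*)$.

*Proof.* Draw $y\sim R_t^i$. Using (C3), draw a mark $g$ that has the law of $G^*$ and satisfies $\mathbb E[g\mid y]=G(y)$. Jensen's inequality gives $\mathbb E[g^+\mid y]\ge G(y)^+$. The two sides have the same mean, so they are equal almost surely. Subtracting gives $\mathbb E[g^-\mid y]=G(y)^-$. Thus (4) holds.

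Every mark has the law of $G^*$ given the past, whichever record is used. So the marks are i.i.d. with this law under every $\mathbb E_{jk}$. The middle term of (6) is therefore $\frac1T\mathbb E[S^+\sum p_{jk}]=J(G^*)$. For the second claim, apply the first to $-D$ and $-G^*$. ∎

The theorem compares each $R_t^i$ with $D_t$ separately. It needs no component common to all the $R_t^i$, which is why our bounds do not depend on the dimension.

## 4. Proof of Theorem 1

### Reduction to local randomisers

Generate the batches as follows. Choose $T-1$ non-target records uniformly. Distribute the remaining non-target records uniformly, $b-1$ to each batch. Then assign the target and the $T-1$ chosen records to distinct batches by a uniform bijection.

The resulting partition is uniform, because the target's batch is uniform and the law is invariant under permuting the other records. By joint convexity of $H_\gamma$, we may condition on everything except the final bijection.

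We are now in the setting of Section 3. Up to a common history-dependent translation,
$$P_t=\mathcal N(x,\sigma^2I),\qquad Q_t=\mathcal N(0,\sigma^2I),\qquad R_t^i=\mathcal N(z_i,\sigma^2I),$$
where $x$ and $z_i$ lie in the unit ball and depend on the history.

We may assume $|x|=1$. Indeed, append the coordinate $\sqrt{1-|x|^2}$ to $x$ and the coordinate $0$ to the other means, and let the queries ignore the new output coordinate. The original transcript is a projection of the new one.

### Part (a)

Let $D_t=aP_t-cQ_t$ and $D^*=aN_1-cN_0$. Let $G$ be the score of $D_t$ against $R=R_t^i$. Since $|x|=1$, we have $\mathbb EG^+=\mathbb EG_{a,c}^+$. Both scores have mean $a-c$.

Let $\Phi$ be the standard normal distribution function. If an event $E$ has $Q_t(E)=\Phi(r)$, the Neyman–Pearson lemma gives
$$P_t(E),\,R(E)\in[\Phi(r-1/\sigma),\,\Phi(r+1/\sigma)].$$
Hence, for $u\ge0$,
$$(D_t-uR)(E)\le a\Phi(r+\tfrac1\sigma)-c\Phi(r)-u\Phi(r-\tfrac1\sigma)=(D^*-uN_{-1})\big((-\sigma r,\infty)\big),$$
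$$(-D_t-uR)(E)\le c\Phi(r)-(a+u)\Phi(r-\tfrac1\sigma)=(-D^*-uN_1)\big((-\infty,\sigma r]\big).$$

The positive part of $D^*-uN_{-1}$ lies in $(y_0,\infty)$, where $R^*=N_{-1}$. The positive part of $-D^*-uN_1$ lies in $(-\infty,y_0]$, where $R^*=N_1$. Taking suprema over $E$ therefore gives
$$\mathbb E(\pm G-u)^+\le\mathbb E(\pm G_{a,c}-u)^+.$$
By (C1), $G\preceq G_{a,c}$. Theorem 6 with $(a,c)=(1,e^\varepsilon)$ and $(a,c)=(e^\varepsilon,1)$ proves the bound.

Since $R^\circ\le R^*$ on $\mathbb R$, the same inequalities hold for the score against $R^\circ$. Theorem 6 and (2) then give the dominating pair.

### Part (b)

The functional $J$ is subadditive, positively homogeneous and monotone for $\preceq$. Write $\overline W=W-\mathbb EW$. We use the following fact:
$$\overline{f(W)}\preceq\overline W\quad\text{if $f$ is nondecreasing and 1-Lipschitz.}\tag{7}$$
To prove it, put $W_1=\overline{f(W)}$ and $W_2=\overline W-W_1$. Both are centred nondecreasing functions of $W$. For convex Lipschitz $\phi$,
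$$\mathbb E\phi(W_1+W_2)\ge\mathbb E\phi(W_1)+\mathbb E[\phi'(W_1)W_2].$$
The last term is nonnegative by Chebyshev's association inequality.

Let $Y=e^{Z/\sigma-1/(2\sigma^2)}$ and $X=e^{-1/\sigma^2}Y^2$. These are the scores of $N_0$ and $N_1$ against $N_{-1}$. From the definition of $R^*$,
$$G_{a,c}^+\overset d=(aX-cY)^+,\qquad G_{a,c}^-\overset d=(cY-a)^+.$$
Put $\gamma=e^\varepsilon$ and $\lambda=e^\eta$. By (2),
$$\delta_C(\varepsilon)=\max\{J(X-\gamma Y),J(Y-\gamma X)\},\qquad\delta_B(\eta)=\max\{J(Y-\lambda),J(1-\lambda Y)\}.$$

*First direction.* For $G=G_{1,\gamma\lambda}$, write
$$G=\big[\overline{G^+}+1-\gamma\big]+\big[-\overline{G^-}+\gamma-\gamma\lambda\big].$$
The variable $(X-\gamma\lambda Y)^+$ is a nondecreasing 1-Lipschitz function of $X-\gamma Y$. To check this, view both as functions of $Y$, and let $Y_0$ be the positive root of $X-\gamma\lambda Y$. For $Y>Y_0$, both increase and the second has the larger derivative. For $Y\le Y_0$, the first vanishes and the second is at most its value at $Y_0$.

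By (7), the first bracket is $\preceq X-\gamma Y$ and the second is $\preceq\gamma(1-\lambda Y)$. Therefore
$$J(G_{1,\gamma\lambda})\le\delta_C(\varepsilon)+\gamma\delta_B(\eta).$$

*Second direction.* Put $\kappa=\lambda^2-\lambda+1$. For $G=-G_{\gamma\kappa,1}$, write
$$G=\big[\overline{G^+}+1-\lambda\big]+\big[-\overline{G^-}+\lambda-\gamma\kappa\big].$$
By (7), the first bracket is $\preceq Y-\lambda$. The second is dominated in convex order by
$$Y-\gamma\kappa X+\lambda-1=\kappa(Y-\gamma X)+(\lambda-1)(1-\lambda Y).$$
Therefore
$$J(-G_{\gamma\kappa,1})\le\kappa\delta_C(\varepsilon)+\lambda\delta_B(\eta).$$

Finally, $\lambda\le\kappa\le\lambda^2$ and $\kappa=\lambda(2\cosh\eta-1)\le e^{\eta+\eta^2}$. So $\lambda\le\kappa\le e^{\eta'}$. The two directional bounds from part (a), with monotonicity of $H_\gamma$ in $\gamma$, give the claim. ∎

## 5. Proof of Theorem 2

Fix any $\gamma>0$ and use one coordinate. Give the target the value $1$. At step $t$, give every other record the same value $z_t\in\{-1,1\}$, and subtract the known quantity $(b-1)z_t$ from the output.

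Let $D=N_1-\gamma N_0$ and $g_t=\frac{dD}{dN_{z_t}}(y_t)$. Against the process that draws $y_t\sim N_{z_t}$ at every step, $M(D)$ has density $\frac1T\sum_tg_t$. So the divergence is $\frac1T\mathbb E(\sum_tg_t)^+$.

The conjectured pair uses $z_t=-1$ throughout. We change only the last step: use $z_T=1$ when $s=\sum_{t<T}g_t>0$. This event has positive probability, since the scores are unbounded above. Given $s$, the choice $z_T=z$ yields
$$\mathbb E(s+g_T)^+=\|(D+sN_z)^+\|.$$
It suffices to show that, for $s>0$, this is strictly larger at $z=1$ than at $z=-1$.

Let $E$ be the set where $D+sN_{-1}$ has positive density. It contains all $y$ with $|y|$ large.

- If $N_0(E)=1$, the value at $z=-1$ is $1-\gamma+s$. The value at $z=1$ is larger, because $D+sN_1$ has the same total mass and a nonzero negative part.
- Otherwise, let $E'$ be the right half-line with $N_0(E')=N_0(E)$. The two sets differ on a set of positive measure. Neyman–Pearson gives $N_1(E')>N_1(E)$ and $N_1(E')\ge N_{-1}(E)$. Hence $(D+sN_1)(E')>(D+sN_{-1})(E)$.

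So for every $\gamma>0$, some strategy strictly exceeds the conjectured $H_\gamma$. By (1), this covers both directions of the curve. ∎

## 6. Proof of Theorem 3

We use two standard consequences of Mills' ratio:
$$\psi(r)\ge c\,\frac{e^{-(r^+)^2/2}}{1+r^2},\qquad|(\ln\psi)'(r)|=O(1+|r|),\tag{8}$$
where $c>0$ is absolute. Call a quantity *negligible* if it decays faster than every inverse power of the number of steps.

**Lemma 7.** Let $\xi_1,\dots,\xi_n$ be martingale differences. Suppose their conditional variances are at most $w$, where $w$ lies in a fixed compact subset of $(0,\infty)$. Suppose their conditional absolute moments of each order are bounded by constants. Then, uniformly for $|u|=O(\sqrt{n\log n})$,
$$\mathbb E\Big(\sum_t\xi_t-u\Big)^+\le(1+o(1))\sqrt{wn}\;\psi(u/\sqrt{wn}).$$
If all conditional variances equal $w$, the two sides are asymptotically equal.

*Proof.* We use Lindeberg's replacement method with an exponential weight. By (8), the right side is at least $n^{-O(1)}$, so negligible errors can be ignored.

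Replace $\xi_t$ by $\xi_t\mathbf 1\{|\xi_t|\le n^{0.1}\}$, conditionally centred. This changes the sum negligibly in $L^1$. The conditional variances do not increase, and they change negligibly. So assume $|\xi_t|\le2n^{0.1}$.

Put
$$S_t=\sum_{i\le t}\xi_i,\qquad\tau_t^2=w(n-t+1),\qquad F_t(x)=\mathbb E(x+\tau_tZ-u)^+,$$
so that $F_{t-1}(x)=\mathbb EF_t(x+\sqrt wZ)$. Let $h=u^+/(wn)$ and $r=u^+/\sqrt{wn}$.

The function $F_t''$ is the density of $\mathcal N(u,\tau_t^2)$. Completing the square gives
$$|F_t'''(x)|\le O(1+r)\,\tau_t^{-2}\,e^{h(x-u)+h^2\tau_t^2/2}.$$
Since $h|\xi_t|=o(1)$ and $nh^3=o(1)$, we also have $\mathbb Ee^{hS_t}=O(e^{h^2wt/2})$.

Expand $F_t(S_{t-1}+\xi_t)$ and $F_t(S_{t-1}+\sqrt wZ)$ around $S_{t-1}$ and take expectations. The first-order terms vanish. The difference of the second-order terms is nonpositive, and it is negligible in the equal-variance case. Both $\mathbb E[|\xi_t|^3e^{h|\xi_t|}\mid\text{past}]$ and its Gaussian analogue are $O(1)$. So the remainders are at most
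$$O(1+r)\,\tau_t^{-2}e^{-hu+h^2wn/2}=O(1+r)\,\tau_t^{-2}e^{-r^2/2}.$$
Their sum over $t$ is $O(\log^{3/2}n)\,e^{-r^2/2}$.

Finally,
$$0\le F_n(x)-(x-u)^+=\sqrt w\,\psi(|x-u|/\sqrt w)=O(e^{h(x-u)}),$$
and at $x=S_n$ this has expectation $O(e^{-r^2/2})$. Telescoping gives
$$\mathbb E(S_n-u)^+\le F_0(0)+O(\log^{3/2}n)\,e^{-r^2/2},$$
with the matching lower bound in the equal-variance case. By (8), $F_0(0)=(1+o(1))\sqrt{wn}\,\psi(u/\sqrt{wn})$, and the error is of smaller order. ∎

**Proposition 8.** In the setting of Section 3, let $\gamma=e^\varepsilon$ with $0\le\varepsilon\le C\sqrt{\log T/T}$, and let $v>0$ be any constant. Assume the following, uniformly in $T$, $t$, $i$ and the history.

1. The scores of $P_t$ and $Q_t$ against $R_t^i$ exist and have bounded moments of each order.
2. The score of $P_t-Q_t$ against $R^i_t$ has variance at most $v$.
3. The number $\alpha=H_\gamma(P_t\|Q_t)$ does not depend on $t$ or the history, and is bounded away from $0$.

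Then $H_\gamma(M(P)\|M(Q))$ is at most (3). It equals (3) if all steps and records use one triple $(P,Q,R)$ whose variance in condition 2 is $v-o(1)$.

*Proof.* Take $D=P-\gamma Q$ and use the scores themselves as marks. Given the past, each mark has mean $1-\gamma$ and variance at most $w=v+O(\varepsilon)$. Its moments are bounded, and its positive part has mean $\alpha$.

Consider the term $(j,k)$ in the last expression of (6). Call the outcome *bad* if $g_j>T^{0.1}$ or $U<(1-T^{-0.1})T\alpha$. Burkholder's inequality gives $\mathbb E_{jk}|U-T\alpha|^p=O(T^{p/2})$ for each fixed $p\ge2$. By Markov's inequality, the bad event has negligible probability. Since $\theta^-_{jk}S^+/U\le1$, Cauchy–Schwarz shows that the bad events contribute negligibly to (6).

Outside the bad event,
$$\frac{S^+}U\le\frac{\big(\sum_{t\ne j}g_t+T^{0.1}\big)^+}{(1-T^{-0.1})T\alpha}.$$
The right side does not involve $g_j$, so we can sum over $k$ using (5). Up to a negligible error,
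$$\|M(D)^+\|\le\frac{1+o(1)}{T^2}\sum_j\mathbb E_{\Lambda_j^+/\alpha}\Big(\sum_{t\ne j}g_t+T^{0.1}\Big)^+.$$

By condition 3, $\Lambda_j^+/\alpha$ is the law of a process that uses the probability kernel $D_j^+/\alpha$ at step $j$. Given $\pi$, the variables $g_t+\gamma-1$ for $t\ne j$ are therefore martingale differences. Apply Lemma 7 with $n=T-1$ and $u=n(\gamma-1)-T^{0.1}$. We have
$$u/\sqrt{wn}=\varepsilon\sqrt{T/v}+O(T^{-0.4}),$$
so (8) gives the upper bound (3).

For a single triple, use (2) and the equal-variance case of Lemma 7. ∎

### Part (a)

Use the reduction of Section 4, with $|x|=1$. Conditions 1 and 3 hold for these Gaussians, also with $P$ and $Q$ exchanged.

For condition 2, put $s=\sigma^{-2}$ and $\rho=e^{-s\langle x,z_i\rangle}\in[e^{-s},e^s]$. Gaussian integration gives
$$\int\frac{(P_t-Q_t)^2}{R_t^i}=e^{s|z_i|^2}(e^s\rho^2-2\rho+1).$$
The quadratic is positive and increasing for $\rho\ge e^{-s}$. So the maximum is attained at $z_i=-x$, where it equals $v$.

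Proposition 8 now bounds $\delta_S$ by (3). It also shows that both directional divergences of the conjectured pair equal (3). Since $\delta_C\le\delta_S$, part (a) follows.

### Part (b)

For $\nu=\Theta(T^{-1/2})$ and $0\le\varepsilon=O(\sqrt{\log T/T})$,
$$\Gamma_\nu(\varepsilon)=\mathbb E\big(1-e^{-(\nu Z+\nu^2/2-\varepsilon)}\big)^+=(1+o(1))\,\nu\,\psi(\varepsilon/\nu).$$
This follows from (8), the bounds $x-x^2/2\le1-e^{-x}\le x$ for $x\ge0$, and the estimate $\mathbb E[((Z-r)^+)^2]=O(\psi(r))$ for $r\ge-1$.

Put $\nu=\sqrt{v/T}$ and $\beta=T^{-2K}$. Choose $C$ so large that $\delta_S$ and $\Gamma_\nu$ are at most $\beta$ at $\varepsilon_1=C\sqrt{\log T/T}$, and hence at all larger $\varepsilon$.

Let $\delta_C'$ be either directional divergence of the conjectured pair. Since $\psi$ is decreasing, the proof of part (a) shows that for large $T$,
$$\Gamma_{(1-\zeta)\nu}\le\delta_C'\le\delta_S\le\Gamma_{(1+\zeta)\nu}\quad\text{on }[0,\varepsilon_1].$$
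Hence, for all $\varepsilon\ge0$,
$$\delta_S\le\beta+(1-\beta)\Gamma_{(1+\zeta)\nu},\qquad\Gamma_{(1-\zeta)\nu}\le\beta+(1-\beta)\delta_C'.$$

Let $W_\beta$ be the pair that reveals the dataset with probability $\beta$ and otherwise reveals nothing. For $\gamma\ge1$, taking a product with $W_\beta$ changes $H_\gamma$ to $\beta+(1-\beta)H_\gamma$. By (1), the two inequalities give the following dominations.

- The Gaussian pair with parameter $(1+\zeta)\nu$, times $W_\beta$, dominates one epoch.
- The conjectured pair, times $W_\beta$, dominates the Gaussian pair with parameter $(1-\zeta)\nu$.

Products of dominating pairs dominate adaptive compositions [ZDW22]. An $m$-fold product multiplies a Gaussian parameter by $\sqrt m$, and it turns $W_\beta$ into $W_{\beta'}$ with $\beta'\le m\beta\le T^{-K}$. The $m$-fold product of the conjectured pair is realised by the mechanism. Both bounds in (b) follow. ∎

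**Other randomisers.** Proposition 8 also closes the gap in [TL26] under its uniform moment condition. Fix a local randomiser $\mathcal R$ and two inputs with distinct output laws $P,Q$. Suppose condition 1 holds uniformly over $R=\mathcal R(z)$. Condition 3 is then automatic for large $T$. So the worst case over the other inputs is (3), with $v=\sup_z\int(P-Q)^2/\mathcal R(z)$. The lower bound from identical other inputs is therefore asymptotically exact.

## 7. Proof of Theorem 4

Here $\|D_t^+\|$ may depend on the history, so Theorem 6 does not apply directly. We construct the marks by thinning instead.

With $\lambda=e^{\varepsilon_0}$, define three laws on three symbols:
$$P^*=\frac{(\lambda,1,0)}{\lambda+1},\qquad Q^*=\frac{(1,\lambda,0)}{\lambda+1},\qquad R^*=\frac{(1,1,\lambda-1)}{\lambda+1}.$$
The counts of the first two symbols are sufficient for the pair $(\langle P^*;R^*\rangle,\langle Q^*;R^*\rangle)$, and they have the laws in the theorem.

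By Blackwell's theorem for pairs [B53], domination is equivalent to the existence of a common post-processing. By (2), it therefore suffices to prove
$$\|M(D)^+\|\le J(G^*)\qquad\text{for all }\gamma>0,$$
where $D=P-\gamma Q$ and $G^*$ is the score of $P^*-\gamma Q^*$ against $R^*$. This score takes each of the values $\lambda-\gamma$ and $1-\gamma\lambda$ with probability $1/(\lambda+1)$, and is $0$ otherwise.

If $\gamma\ge\lambda$, then $D_t\le0$ and the left side is $0$. If $\gamma\le1/\lambda$, then $D_t\ge0$ and the left side is $1-\gamma=\mathbb EG^*\le J(G^*)$. So assume $1/\lambda<\gamma<\lambda$.

**Thinning.** Local privacy gives
$$D_t\le(1-\gamma/\lambda)P_t\le(\lambda-\gamma)R_t^i,\qquad-D_t\le(\gamma-1/\lambda)Q_t\le(\gamma\lambda-1)R_t^i.$$
Since $D_t^+$ and $D_t^-$ are mutually singular,
$$B_t:=\frac{D_t^+}{\lambda-\gamma}+\frac{D_t^-}{\gamma\lambda-1}\le R_t^i\quad\text{for all }i.$$

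Write $R_t^i=B_t+L_t^i$ and expand the product defining $M(D)$. A term is specified by the target's position $j$ and the set $I\not\ni j$ of *leftover* steps, which use $L$. The term depends on $\pi$ only through its values on $I$. Listed in time order, these values are distributed as the first $|I|$ entries of a uniform ordering $\tau$ of $[T-1]$, whatever $j$ is.

Fix $\tau$, set $\tau(T)=1$, and run the following process. At step $t$, after $r-1$ earlier leftover steps, draw from the probability measure $B_t+L_t^{\tau(r)}$ and record which summand was used. Set $g_t=\frac{dD_t}{dB_t}(y_t)$ for the first summand and $g_t=0$ for the second.

Multiplying by $g_j$ removes the terms with $j\in I$ and turns $B_j$ into $D_j$. Hence, for every $f(y)\in[0,1]$,
$$\int f\,dM(D)=\frac1T\,\mathbb E\Big[f\sum_jg_j\Big]\le\frac1T\,\mathbb E\Big(\sum_jg_j\Big)^+,\tag{9}$$
where the expectation includes $\tau$.

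**Comparing the marks.** Given the past, $g_t$ has mean $1-\gamma$ and takes values in $\{\lambda-\gamma,\,0,\,1-\gamma\lambda\}$. The positive value has probability $\|D_t^+\|/(\lambda-\gamma)$.

For any event $E$, local privacy places $(P_t(E),Q_t(E))$ in the parallelogram with vertices
$$(0,0),\qquad(1,1),\qquad\frac{(\lambda,1)}{\lambda+1},\qquad\frac{(1,\lambda)}{\lambda+1}.$$
Checking the vertices gives $\|D_t^+\|\le(\lambda-\gamma)/(\lambda+1)$. So the positive value has probability at most $1/(\lambda+1)$.

The means of $g_t$ and $G^*$ agree, so the same bound holds for the negative value. Thus $G^*$ is obtained from $g_t$ by a mean-preserving spread of part of the atom at $0$. In particular, $g_t\preceq G^*$ given the past. Applying (C2) to (9) finishes the proof. ∎

## 8. Scope

Theorems 1–3 use the zero-out adjacency of [C24]. The multi-epoch result requires a fresh shuffle in each epoch. Theorem 3 fixes $\sigma$, and its convergence can be slow when $\sigma$ is small, so Theorem 1 is the guarantee to use at a given $T$. The exact value of $\delta_S$ at finite $T$ is not determined here. It lies strictly above $\delta_C$ and is at most the bound of Theorem 1(a).
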